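\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Location of Singularities for the Lane--Emden Functions\\ and Convergence of Their Series Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Lane--Emden function of any real index $n>1$ has neither singularities nor zeros in an explicit complex neighbourhood of the interval occupied by the star. This determines the radius of convergence of its Taylor series, and proves that Hunter's Euler-transformed series converges throughout every such polytrope and the isothermal sphere. We also show that the series of Roxburgh and Stockman in the mass variable converges throughout the interior of the star if and only if $n\le5$. These statements had been inferred from numerical computations. The proof follows the solution along circular arcs, where we control either its argument or its deviation from an explicit quasi-solution. It needs no computer assistance.
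\end{abstract}

\section{Introduction}
A self-gravitating ball of gas with polytropic index $n$ is described by the Lane--Emden equation
\begin{equation}\label{eq:le}
\theta''+\frac2x\theta'+\theta^n=0,\qquad \theta(0)=1,\quad\theta'(0)=0;
\end{equation}
see \cite[Chapter IV]{Ch}. Its limit as $n\to\infty$ is the equation of the isothermal sphere,
\begin{equation}\label{eq:iso}
\varphi''+\frac2x\varphi'=e^{-\varphi},\qquad\varphi(0)=\varphi'(0)=0 .
\end{equation}
Both solutions are even and analytic near the origin. Closed forms are known only for $n=0,1,5$, so series expansions have always been a basic tool. Eddington \cite[\S56]{Ed} already warned that the Taylor series soon diverges.

Throughout the paper $n>1$. Two obstacles to convergence can be seen on the coordinate axes. The first is the smallest positive zero $x_1$ of $\theta$, which is the surface of the star. It is finite for $n<5$, and is then a branch point unless $n$ is an integer. For $n\ge5$ there is no positive zero and we put $x_1=\infty$. The second obstacle is imaginary. The function $Y(s)=\theta(is)$ is increasing and satisfies $Y''+2Y'/s=Y^n$. Hence $Y'\le sY^n/3$ and $Y''\ge Y^n/3$, so $Y$ blows up at a finite point $s=x_s$. For \eqref{eq:iso} we define $x_s$ likewise as the blow-up point of $-\varphi(is)$, and put $x_1=\infty$.

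Roxburgh and Stockman \cite{RS} observed that the Taylor series appears to converge in the whole star only for $n$ below about $1.9$. They proposed to expand instead in
\[
\mu=M^{2/3},\qquad M=-x^2\theta'(x),
\]
where $M$ is the mass inside the radius $x$. Hunter \cite{Hu} attributed the divergence to the points $\pm ix_s$ and computed the threshold $n\approx1.9121$. He introduced an Euler transformation, which we normalize as
\begin{equation}\label{eq:zeta}
\zeta=\frac{x^2}{x^2+x_s^2},\qquad \zeta_1=\frac{1}{1+x_s^2/x_1^2}\in(0,1].
\end{equation}
The conclusions of these two papers are quoted in the later literature, for instance in \cite{YCL}, but they rest on numerical evidence. We collect them as a conjecture.

\begin{conj}[Roxburgh--Stockman, Hunter]\label{conj}
\leavevmode
\begin{enumerate}
\item[(a)] The radius of convergence of the Taylor series is set by the nearer of $x_1$ and $ix_s$. The series reaches the surface below a single threshold index, and fails to do so above it.
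\item[(b)] The series in powers of $\zeta$ converges in the whole star for every $n>1$, and also for the isothermal sphere.
\item[(c)] The series in powers of $\mu$ converges everywhere inside the star for $n\le5$, but not for $n>5$.
\end{enumerate}
\end{conj}

The difficulty is to exclude singularities off the axes. The singularities of \eqref{eq:le} away from the origin are movable, and for non-integer $n$ they include every complex zero of $\theta$. In this paper we prove all three parts of Conjecture \ref{conj}.

\section{Statement of results}
Define
\begin{equation}\label{def:regions}
\Omega_0:=\big\{x\in\mathbb C~\big|~|x|<\min(x_1,x_s)\big\},\qquad
E:=\big\{x\in\mathbb C~\big|~|\zeta|<\zeta_1\big\}.
\end{equation}
For $n<5$ the set $E$ is bounded by a Cassini oval through $\pm x_1$. When $x_1=\infty$ it is the region $\re x^2>-x_s^2/2$.

\begin{thm}\label{main}
For every real $n>1$, the Lane--Emden function $\theta$ is holomorphic and has no zeros in $\Omega_0\cup E$. The isothermal function $\varphi$ is holomorphic in the corresponding region.
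\end{thm}

\begin{thm}\label{series}
Let $n>1$.
\begin{enumerate}
\item[(a)] The Taylor series of $\theta$ at $0$ has radius of convergence exactly $\min(x_1,x_s)$, and that of $\varphi$ has radius $x_s$. The ratio $x_1/x_s$ is strictly increasing in $n\in(1,5)$. There is $n_*\in[5/3,2]$ such that the series of $\theta$ converges uniformly on $[0,x_1]$ if $n<n_*$, and diverges on the nonempty interval $(x_s,x_1)$ if $n>n_*$.
\item[(b)] The series of $\theta$ and of $\varphi$ in powers of $\zeta$ converge for $|\zeta|<\zeta_1$, and in particular for $0\le x<x_1$. If $n<5$, the convergence is absolute and uniform on $|\zeta|\le\zeta_1$, which includes the surface.
\item[(c)] If $n\le5$, the series of $\theta$ and of $x/M^{1/3}$ in powers of $\mu$ converge for $0\le x<x_1$. If $n>5$, then $\mu\to\infty$ as $x\to+\infty$, while the series of $\theta$ has a finite radius of convergence.
\end{enumerate}
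\end{thm}

Part (b) is unaffected if a power of $1-\zeta$ is factored out of $\theta$ before expanding.

For integer $n$ the Taylor coefficients of $Y$ are positive, so it is elementary that the radius of convergence is $x_s$; numerical values are listed in \cite{Fi}. The case $n=5$ is explicit. The form of the movable singularities of Emden-type equations has been studied by Hille \cite{Hi72}, Kycia and Filipuk \cite{KF}, and Halburd \cite{Ha}. We know of no earlier proof of (a) for general real $n$, or of (b) and (c) beyond the explicit case. We do not certify the digits of Hunter's value of $n_*$.

\section{Strategy of proof}\label{sec:strategy}
A dot denotes $x\,d/dx$. We use the classical scale-invariant variables (cf.\ \cite{Ch})
\[
v=-\frac{x\theta'}{\theta},\qquad z=x^2\theta^{n-1},\qquad\text{and we put}\quad m=\frac2{n-1}.
\]
Powers of $\theta$ are always defined by continuing $\log\theta$ from $\log\theta(0)=0$. Equation \eqref{eq:le} becomes
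\begin{equation}\label{eq:vz}
\dot v=z+v^2-v,\qquad \dot z=z\big(2-(n-1)v\big).
\end{equation}

We reach complex points along circular arcs that start on the real axis. For $0<r<x_1$ let
\[
\psi(\chi)=e^{i\chi/2}\,\frac{\theta(re^{i\chi})}{\theta(r)},\qquad \rho=|\psi|.
\]
With $z$ evaluated at $re^{i\chi}$, we obtain
\begin{equation}\label{eq:arc}
\psi''+\tfrac14\psi=z\psi,\qquad |z|=z(r)\rho^{n-1},\qquad
\psi(0)=1,\quad \psi'(0)=i\big(\tfrac12-v(r)\big).
\end{equation}
If $\psi$ is bounded on $[0,\chi_0)$, then $\psi$ and $\psi'$ have limits at $\chi_0$. Unless $\psi(\chi_0)=0$, Cauchy's existence theorem then continues $\theta$ past $re^{i\chi_0}$. We must therefore exclude blow-up and zeros.

We do so separately in $\Omega_0$ and in
\begin{equation}\label{def:omega1}
\Omega_1:=\big\{re^{i\chi}~\big|~x_s\le r<x_1,~|\chi|<T(r)\big\},
\end{equation}
where $T(r)\in(0,\pi/3]$ is given by
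\begin{equation}\label{def:T}
\cos T=\frac{1+\ell^2}{2},\qquad \ell=\max\Big(0,\,1-\frac1{v(r)}\Big).
\end{equation}
The sets $\Omega_0$ and $\pm\Omega_1$ will be seen to cover $E$.

In $\Omega_0$ blow-up is impossible, and the issue is zeros. For $n\le5/3$ and $n\ge3$ they are excluded by a sign pattern in the Taylor coefficients of $v$. In the remaining range we bound the rotation of $\psi$ along arcs. In $\Omega_1$ we take the solution of $\psi''+\psi/4=0$ as a quasi-solution and control the nonlinear term by an explicit supersolution. Bounds of this kind were used for Painlev\'e II in \cite[Lemma 6.1]{HXZ}; see \cite{CHT} for the quasi-solution method.

In both regions the last step is an integral identity of the type of Hille's Green transform \cite{Hi76}, combined with Wirtinger's inequality
\begin{equation}\label{eq:wirt}
\int_a^b|f'|^2\ge\frac{\pi^2}{4(b-a)^2}\int_a^b|f|^2\qquad\text{if }f(b)=0 .
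\end{equation}
We also use Pringsheim's theorem: a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at $R$.

Section \ref{sec:axes} gives the estimates on the axes. Sections \ref{sec:disc} and \ref{sec:outer} treat $\Omega_0$ and $\Omega_1$, Section \ref{sec:mass} treats the mass variable, and Section \ref{sec:proofs} completes the proofs.

\section{Analysis of $\theta$ on the real and imaginary axes}\label{sec:axes}
Let $\omega=x^2/(6m)$. It ranges over $I=(-\omega_s,\omega_1)$, where $\omega_s=x_s^2/(6m)$ and $\omega_1=x_1^2/(6m)$. On either half of $I$ the dot is the derivative in $\log|x|$. Put $V=v/m$, $Z=z/m$, $Q=2\omega/V$, and define $\sigma$ by
\begin{equation}\label{def:sigma}
Z=3V-(1+m-\sigma)V^2 .
\end{equation}
Since $V$ has the sign of $\omega$, we have $Q>0$. From \eqref{eq:vz},
\begin{equation}\label{eq:Vsigma}
\dot V=2V-(1-\sigma)V^2,\qquad
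\dot\sigma=2m-1-5\sigma+2V\sigma(1+m-\sigma),
\end{equation}
and consequently
\begin{equation}\label{eq:Q}
\frac{dQ}{d\omega}=1-\sigma,\qquad Q(0)=1,\qquad \frac{d}{d\omega}\log\theta^{-1/m}=\frac1Q .
\end{equation}
As $V=2\omega+O(\omega^2)$, the functions $Q$ and $\sigma$ are analytic at $0$, and \eqref{eq:Vsigma} gives
\begin{equation}\label{eq:sigma0}
\sigma=\sigma_0+\tfrac47\sigma_0(1+m-\sigma_0)\,\omega+O(\omega^2),\qquad\sigma_0=\frac{2m-1}5 .
\end{equation}

\subsection{Bounds for the real solution}
\begin{lem}\label{lem:real}
\leavevmode
\begin{enumerate}
\item[(i)] If $1<n<5$, then $0<\sigma<1+m$ and $\sigma V>-1$ on $I$. For $0<x<x_1$ we have $Q\le1+(1-\sigma_0)\omega$ and $Z\le3/2$. For $x_s\le x<x_1$ we have
\[
\frac1V\le\frac{11-2m}{10}<1 .
\]
\item[(ii)] If $3\le n<5$, then $Zv^{1/m}\le3$ for $0<x<x_1$.
\item[(iii)] If $n\ge5$, then $v<1$ and $Z\le9/5$ for all $x>0$.
\end{enumerate}
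\end{lem}
\begin{proof}
(i) Here $m>1/2$, and the first three inequalities hold at $\omega=0$. At $\sigma=0$ we have $\dot\sigma>0$, and at $\sigma=1+m$ we have $\dot\sigma<0$. So $0<\sigma<1+m$ on $I$. The product $s=\sigma V$ satisfies
\[
\dot s=\big(2m-1+(2m+1)s\big)V-3s-s^2 .
\]
At $s=-1$ we would have $V<0$ and $\dot s=2-2V>0$. Thus $s>-1$.

For small $\omega>0$ we have $\sigma>\sigma_0$ by \eqref{eq:sigma0}. This persists for all $\omega>0$, because $\dot\sigma>0$ when $\sigma=\sigma_0$ and $V>0$. By \eqref{eq:Q}, $Q\le1+(1-\sigma_0)\omega\le1+\omega$. Hence $\theta^{-1/m}\ge1+\omega$ and
\[
Z=6\omega\,\theta^{2/m}\le\frac{6\omega}{(1+\omega)^2}\le\frac32 .
\]
For $\omega<0$, the inequality $\sigma>0$ gives $Q>1+\omega$. By \eqref{eq:Q}, $\theta$ cannot blow up at any $\omega\in(-1,0)$, so $\omega_s\ge1$. For $\omega\ge\omega_s$ it follows that
\[
\frac1V=\frac Q{2\omega}\le\frac{2-\sigma_0}2=\frac{11-2m}{10}.
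\]

(ii) Here $1/2<m\le1$. The function $W=Zv^{1/m}$ vanishes at $0$ and satisfies
\[
m\dot W/W=2m-1-v+mZ/v .
\]
If $v\ge2m$, the right side is at most $-1+3/4<0$. If $v\le2m$, then $W\le\frac32(2m)^{1/m}\le3$, because $2m\le2^m$ for $m\le1$. So $W$ can never exceed $3$.

(iii) For $n=5$ we have $\theta=(1+x^2/3)^{-1/2}$ and $\sigma\equiv0$. For $n>5$ we have $\sigma_0<0$, and the argument in (i) with the signs reversed gives $\sigma<\sigma_0$ for $\omega>0$. In both cases $Q\ge1+\omega$, so $V<2$ and $v<2m\le1$. Moreover $Z\le3V-\frac65V^2$ by \eqref{def:sigma}. Since $\dot Z=2Z(1-V)$, the function $Z$ can increase only where $V\le1$, and there $Z\le9/5$.
\end{proof}

\subsection{The threshold index}
\begin{prop}\label{prop:ratio}
The ratio $x_1/x_s$ is strictly increasing in $n\in(1,5)$. It exceeds $1$ at $n=2$.
\end{prop}
\begin{proof}
Let $1/2<m<\tilde m$, and mark the quantities belonging to $\tilde m$ with a tilde. At $\omega=0$ we have $\tilde\sigma>\sigma$. Move away from $0$ in either direction within $I\cap\tilde I$, and suppose that $\tilde\sigma=\sigma$ at a first point. By \eqref{eq:Q}, $Q-\tilde Q$ has the sign of $\omega$ there, so $\tilde V>V$. Then \eqref{eq:Vsigma} and Lemma \ref{lem:real}(i) give
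\[
\dot{\tilde\sigma}-\dot\sigma=2(\tilde m-m)(1+\tilde\sigma\tilde V)+2(\tilde V-V)\sigma(1+m-\sigma)>0,
\]
which is impossible. Thus $\tilde\sigma>\sigma$ on $I\cap\tilde I$.

For $\omega<0$ we get $\tilde Q>Q$, so $\tilde\omega_s\ge\omega_s$ by \eqref{eq:Q}. For $\omega>0$ the difference $Q-\tilde Q$ is positive and increasing. Since $Q\to0$ at $\omega_1$ and $\tilde Q>0$ on $\tilde I$, we must have $\tilde\omega_1<\omega_1$. This proves the monotonicity.

Now let $n=2$. We show that $x_s\le\sqrt{17}<x_1$. Write $Y(s)=\sum c_ks^{2k}$, so that
\[
c_0=1,\qquad (2k+2)(2k+3)c_{k+1}=\sum_{i=0}^kc_ic_{k-i}.
\]
We claim that $c_k\ge A(k+1)17^{-k}$ for $k\ge1$, where $A=24/17$. For $k=1$ this reads $1/6\ge48/289$. If it holds up to $k$, then
\begin{align*}
\sum_{i=0}^kc_ic_{k-i}&\ge\frac{A(k+1)}{17^{k}}\Big(\frac{A(k+2)(k+3)}6-2(A-1)\Big)\\
&=\frac{A(k+1)}{17^{k+1}}\big(4(k+2)(k+3)-14\big)\ge\frac{A(k+1)}{17^{k+1}}\,2(k+2)(2k+3),
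\end{align*}
which gives the claim for $k+1$. By Pringsheim's theorem, $x_s\le X:=\sqrt{17}$.

Next, $\sigma_0=3/5$, so Lemma \ref{lem:real}(i) and \eqref{eq:Q} give $\theta(s)^2\le f(s):=(1+s^2/30)^{-10}$ on $[0,x_1]$. If $x_1\le X$, integrating \eqref{eq:le} yields
\[
1=\int_0^{x_1}s\Big(1-\frac s{x_1}\Big)\theta^2\,ds\le
\int_0^\infty sf\,ds-\frac1X\int_0^\infty s^2f\,ds+\int_X^\infty s\Big(\frac sX-1\Big)f\,ds .
\]
The first two integrals on the right equal $5/3$ and $30^{3/2}\cdot715\pi/2^{17}>2.81$. After an integration by parts, the third is
\[
\frac5{3X}\int_X^\infty\Big(1+\frac{s^2}{30}\Big)^{-9}ds
\le\frac5{3X^2}\int_X^\infty s\Big(1+\frac{s^2}{30}\Big)^{-9}ds=\frac{25}{136}\Big(\frac{30}{47}\Big)^8<0.006 .
\]
Hence $1<1.667-0.681+0.006$, which is false.
\end{proof}

\section{Analysis of $\theta$ in the disc $\Omega_0$}\label{sec:disc}
This section is devoted to the following statement.

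\begin{prop}\label{prop:disc}
For every $n>1$, the function $\theta$ is holomorphic and has no zeros in $\Omega_0$. If $n\le5/3$, then $x_1\le x_s$.
\end{prop}

\subsection{The cases $n\le5/3$ and $n\ge3$}\label{sec:signs}
Eliminating $z$ from \eqref{eq:vz} gives
\[
\ddot v-\dot v-2v=(3-n)v\dot v-(n+1)v^2+(n-1)v^3 .
\]
Let the subscript $k$ denote the coefficient of $x^{2k}$. Then $v_0=0$, $v_1=1/3$, and for $k\ge2$
\begin{equation}\label{eq:rec}
(2k-2)(2k+1)v_k=\big((3-n)k-n-1\big)(v^2)_k+(n-1)(v^3)_k .
\end{equation}

If $n\le5/3$, then $(3-n)k-n-1\ge5-3n\ge0$, so all $v_k\ge0$. Since $v$ is analytic along $[0,x_1)$, Pringsheim's theorem shows that $v$ is holomorphic in $|x|<x_1$.

If $n\ge3$, then $(3-n)k-n-1<0$, and induction gives $(-1)^{k-1}v_k\ge0$. Applying Pringsheim's theorem to $-v(is)$, we find that $v$ is holomorphic in $|x|<x_s$.

In each case $\theta=\exp\big(-\int_0^xv(s)\,ds/s\big)$ is holomorphic and zero-free in the same disc. In the first case this forces $x_1\le x_s$.

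\subsection{Rotation along arcs for $5/3<n<3$}
For the rest of this section let
\[
5/3<n<3,\qquad \varepsilon=\frac{5-n}2\in(1,5/3).
\]
Let $R$ be the largest radius such that $\theta$ is holomorphic and zero-free in $|x|<R$. Clearly $R\le\min(x_1,x_s)$. For $r<R$ and $0\le\chi\le\pi/2$, write $\psi=\rho e^{-i\vartheta}$ with $\vartheta(0)=0$, and put
\[
J=\rho^2\vartheta'=-\im(\psi'\bar\psi),\qquad
\Phi=\arg z=\varepsilon\chi-(n-1)\vartheta .
\]
Then $\vartheta'=\re v-\frac12$, and \eqref{eq:arc} gives
\begin{equation}\label{eq:J}
J'=-\rho^2|z|\sin\Phi,\qquad\Phi'=\varepsilon-(n-1)J/\rho^2 .
\end{equation}
On the imaginary axis $\log\theta$ is real and $v\le0$. Therefore
\begin{equation}\label{eq:end}
\Phi(\pi/2)=\pi,\qquad J(\pi/2)<0,\qquad\Phi'(\pi/2)>0 .
\end{equation}

\begin{lem}\label{lem:rot}
For each $r\in(0,R)$ there is $\chi_1\in[0,\pi/2)$ such that $\vartheta$ is increasing on $[0,\chi_1]$ and nonincreasing on $[\chi_1,\pi/2]$. Moreover $(n-1)\vartheta\le\varepsilon\pi/2$ on $[0,\pi/2]$.
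\end{lem}
\begin{proof}
Suppose first that $|\Phi|\le\pi$ on the arc of radius $r$. Let $\chi_1$ be the first point with $J\le0$; by \eqref{eq:end}, $\chi_1<\pi/2$. We claim that $\Phi(\chi_1)\ge0$. This is clear if $\chi_1=0$. Otherwise $J(\chi_1)=0$ and $J'(\chi_1)\le0$, so $\sin\Phi(\chi_1)\ge0$. The value $\Phi(\chi_1)=-\pi$ would be an interior minimum with $\Phi'=\varepsilon>0$, so the claim follows.

On $[0,\chi_1)$ we have $\Phi'<\varepsilon$. Hence, on $[0,\chi_1]$,
\[
-\pi<-\varepsilon(\chi_1-\chi)\le\Phi(\chi)\le\varepsilon\chi<\pi .
\]
At $\chi_1$ we have $\Phi'\ge\varepsilon$. Beyond $\chi_1$, as long as $\Phi\ge0$, equation \eqref{eq:J} gives $J'\le0$, so $J\le0$ and $\Phi'\ge\varepsilon$. These inequalities therefore hold up to $\pi/2$. This gives the stated monotonicity of $\vartheta$, and $\Phi(\chi_1)\ge0$ gives $(n-1)\vartheta(\chi_1)\le\varepsilon\pi/2$. We have also obtained the strict inequality
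\begin{equation}\label{eq:strict}
|\Phi|<\pi\quad\text{on }[0,\pi/2).
\end{equation}

It remains to remove the assumption. The function $\Phi=2\chi+(n-1)\im\log\theta(re^{i\chi})$ is smooth on $[0,R)\times[0,\pi/2]$. The set of $r\in[0,R)$ for which \eqref{eq:strict} holds contains $0$. It is open by \eqref{eq:end}, and closed by the argument just given. So it is all of $[0,R)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:disc}}
\begin{proof}
By Section \ref{sec:signs} we may assume $5/3<n<3$. Suppose that $R<\min(x_1,x_s)$. In the disc $|x|<R$,
\[
\theta(x)=1-x^2\int_0^1s(1-s)\theta(sx)^n\,ds,\qquad
\theta'(x)=-x\int_0^1s^2\theta(sx)^n\,ds .
\]
Comparison with the corresponding integral equation for $Y$ gives
\begin{equation}\label{eq:major}
|\theta(x)|\le Y(|x|).
\end{equation}
So $\theta$, $\theta'$ and $\theta''$ are bounded, and $\theta,\theta'$ extend to Lipschitz functions on the closed disc. If $\theta$ had no zero on $|x|=R$, Cauchy's theorem would contradict the maximality of $R$. At any such zero $\theta'\ne0$, since otherwise Gr\"onwall's inequality would force $\theta\equiv0$ on the radius leading to it. In particular the zeros are isolated. By symmetry there is one at $x_0=Re^{i\chi_0}$ with $0<\chi_0<\pi/2$, and we take $\chi_0$ minimal.

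\paragraph{The argument of $z$ before the zero.}
In the closed disc, $\theta(x)=\theta'(x_0)(x-x_0)(1+O(|x-x_0|))$. Thus, for small $\eta>0$, the angle $\vartheta=\vartheta_r$ on the arc of radius $r$ satisfies
\[
\lim_{r\uparrow R}\big(\vartheta_r(\chi_0+\eta)-\vartheta_r(\chi_0-\eta)\big)=\pi+O(\eta).
\]
By Lemma \ref{lem:rot}, for $r$ close to $R$ the function $\vartheta_r$ must then be increasing on $[0,\chi_0-\eta]$. Also $(n-1)\vartheta_r(\chi_0+\eta)\le\varepsilon\pi/2$. Let $r\uparrow R$ and then $\eta\downarrow0$. On the arc of radius $R$, for $0\le\chi<\chi_0$, we get
\[
0\le(n-1)\vartheta\le\frac{\varepsilon\pi}2-(n-1)\pi=\frac{(9-5n)\pi}4<\frac\pi6 .
\]
Hence $\varepsilon\chi-\pi/6<\Phi\le\varepsilon\chi$. We deduce that
\begin{equation}\label{eq:trig}
\cos\Phi+\sqrt3\,\chi\sin\Phi\ge0\qquad(0\le\chi<\chi_0).
\end{equation}
Indeed, this is obvious for $0\le\Phi\le\pi/2$. If $\Phi<0$, then $|\Phi|<\pi/6$ and $\chi<\pi/6$, so the left side exceeds $\frac{\sqrt3}2(1-\frac\pi6)$. If $\Phi>\pi/2$, then $\Phi<5\pi/6$ and $\chi\ge3\Phi/5$. On $[\pi/2,5\pi/6]$ the convex function $-\cot\Phi$ is at most $3\sqrt3\,\Phi/5$, because this holds at both endpoints. This proves \eqref{eq:trig}.

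\paragraph{The contradiction.}
The function $\re(\psi'\bar\psi)-\sqrt3\,\chi J$ vanishes at $0$ and at $\chi_0$. Integrating its derivative and using \eqref{eq:arc} and \eqref{eq:J}, we find
\[
0=\int_0^{\chi_0}\Big[\rho'^2+\rho^2\Big(\vartheta'^2-\sqrt3\,\vartheta'-\frac14\Big)
+\rho^2|z|\big(\cos\Phi+\sqrt3\,\chi\sin\Phi\big)\Big]d\chi
\ge\int_0^{\chi_0}(\rho'^2-\rho^2)\,d\chi .
\]
Since $\rho(\chi_0)=0$ and $\chi_0<\pi/2$, the last integral is positive by \eqref{eq:wirt}. Thus $R=\min(x_1,x_s)$.
\end{proof}

\section{Analysis of $\theta$ in the region $\Omega_1$}\label{sec:outer}
Beyond $|x|=x_s$ the majorant \eqref{eq:major} is no longer available. We replace it by an estimate that depends only on the values of $v$ and $z$ at the real end of the arc.

\begin{prop}\label{prop:outer}
The function $\theta$ continues holomorphically and without zeros to $\Omega_0\cup\Omega_1$. If $n\ge5$, it does so to the whole sector $|\arg x|<\pi/3$, and there
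\begin{equation}\label{eq:unif}
(n-1)\,|z(re^{i\chi})|\le\frac{18}5\Big(1-\frac{9\chi^2}{\pi^2}\Big)^{-2}.
\end{equation}
\end{prop}

Fix $r\in[x_s,x_1)$, or any $r>0$ if $n\ge5$. In this section $v,V,Z,\ell,T$ denote values at $r$, while $z$ is the function along the arc. Since $4\sin^2(T/2)=1-\ell^2$ and $T\le\pi/3$, we have
\begin{equation}\label{eq:T}
T^2\le p\,(1-\ell^2),\qquad p:=\pi^2/9<1.1 .
\end{equation}

\subsection{The quasi-solution}
Dropping the right side of \eqref{eq:arc} gives the quasi-solution
\[
\psi_0(\chi)=\cos\frac\chi2-i(2v-1)\sin\frac\chi2 .
\]
With $\beta=\max\big(0,v(v-1)\big)$, it satisfies
\[
|\psi_0|^2=1+4v(v-1)\sin^2\frac\chi2\le L(\chi)^2:=1+\beta\chi^2 .
\]
The size of the neglected term is measured by
\[
N(t):=T^2z(r)L(Tt)^{n-1}=mZT^2\big(1+\beta T^2t^2\big)^{1/m},\qquad0\le t\le1 .
\]

\begin{lem}\label{lem:N}
We have $N(t)\le a(1-t^2)+bt^2$ for some constants
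\[
a\le\min\big(2m,\,2\pi^2/9\big),\qquad b\le\min\big(4m(m+1),\,\pi^2\big).
\]
\end{lem}
\begin{proof}
We use Lemma \ref{lem:real} and \eqref{eq:T} throughout.

\emph{Case 1: $v\le1$.} Then $m\le1$, because $v>m$ when $n<5$. Also $\beta=0$, so $N\le\frac95pm<2m$. Take $a=b=2m$.

In the other cases $v>1$. Then $n<5$, $Z\le3/2$, $v(1-\ell)=1$ and $\beta=v^2\ell$.

\emph{Case 2: $v>1$ and $1/2<m\le1$.} Here $N$ is a convex function of $t^2$, so we may take $a=N(0)\le1.65\,m$ and $b=N(1)$. We have
\[
1+\beta T^2\le p\big(1+\beta(1-\ell^2)\big)=p\,v(1+\ell^2).
\]
Since $1/m<2$, Lemma \ref{lem:real}(ii) gives
\[
b\le m\,p^3(1-\ell^2)(1+\ell^2)^2\,Zv^{1/m}\le m\cdot1.331\cdot\frac{32}{27}\cdot3<5m .
\]
This is less than both $4m(m+1)$ and $\pi^2$.

\emph{Case 3: $v>1$ and $m>1$.} By Bernoulli's inequality we may take $a=mZT^2$ and $b=a+Z\beta T^4$. Then
\[
a\le1.65\,m(1-\ell^2)<2m,\qquad Z\beta T^4\le\tfrac32p^2\ell(1+\ell)^2\le7.3\,\ell .
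\]
So $b\le m\big(3.3(1-\ell)+7.3\,\ell\big)<8m<4m(m+1)$. For the bounds independent of $m$, note that
\[
mZ(1-\ell^2)\le\frac3V-\frac3{2mV^2}.
\]
The right side increases with $1/V$ on $(0,1]$. By Lemma \ref{lem:real}(i) it is at most its value at $1/V=(11-2m)/10$, namely
\[
2-\frac{132m^2-392m+363}{200m}.
\]
This is less than $2$, because $392^2<4\cdot132\cdot363$. Hence $a\le2p=2\pi^2/9$ and $b\le2.2+7.3<\pi^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:outer}}
\begin{proof}
By symmetry it suffices to consider $\chi\ge0$. Let $[0,\chi_0)$ be the largest subinterval of $[0,T)$ along which $\theta$ continues analytically without zeros.

\paragraph{No blow-up.}
By variation of constants in \eqref{eq:arc},
\[
\psi(\chi)-\psi_0(\chi)=\int_0^\chi2\sin\frac{\chi-s}2\;z\psi\,ds .
\]
Put $h(t)=\rho(Tt)/L(Tt)$. Since $L$ is nondecreasing,
\[
h(t)\le1+\int_0^t(t-s)N(s)h(s)^n\,ds .
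\]
The function $H(t)=(1-t^2)^{-m}$ has $H(0)=1$ and $H'(0)=0$. Using $mn=m+2$ and Lemma \ref{lem:N}, we get
\[
H''=\big(2m(1-t^2)+4m(m+1)t^2\big)H^n\ge NH^n .
\]
Gr\"onwall's inequality, applied to the positive part of $h-H$, gives $h\le H$. Equivalently,
\begin{equation}\label{eq:zbound}
T^2|z|\le\frac{N(t)}{(1-t^2)^2},\qquad t=\chi/T,\quad0\le\chi<\chi_0 .
\end{equation}

\paragraph{No zero.}
Suppose that $\chi_0<T$. Then $\psi$ is bounded, so $\psi(\chi_0)=0$. Let $\rho$ attain its maximum over $[0,\chi_0]$ at $\chi_*=Tt$. There $\re(\psi'\bar\psi)=0$; if $\chi_*=0$, this follows from the initial condition. The maximum $z_*$ of $|z|$ is attained at the same point. Multiplying \eqref{eq:arc} by $\bar\psi$ and integrating gives
\[
\int_{\chi_*}^{\chi_0}|\psi'|^2=\int_{\chi_*}^{\chi_0}\Big(\frac14-\re z\Big)\rho^2\le\Big(\frac14+z_*\Big)\int_{\chi_*}^{\chi_0}\rho^2 .
\]
We have $\chi_0-\chi_*<T(1-t)$ and $(1-t)^2\le(1-t)/(1+t)$. So \eqref{eq:wirt}, \eqref{eq:zbound} and Lemma \ref{lem:N} imply
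\begin{align*}
\frac{\pi^2}4<\frac{T^2(1-t)^2}4+\frac{N(t)}{(1+t)^2}
&\le\pi^2\Big[\Big(\frac1{36}+\frac29\Big)\frac{1-t}{1+t}+\frac{t^2}{(1+t)^2}\Big]\\
&=\frac{\pi^2}4\cdot\frac{1+3t^2}{(1+t)^2}\le\frac{\pi^2}4 .
\end{align*}
This contradiction shows that $\chi_0=T$.

The continuation along any compact part of an arc is holomorphic in a thin annular sector, and agrees with $\theta$ on a real segment. By the identity theorem, these continuations agree with one another and with the one in $\Omega_0$. Finally, if $n\ge5$, then $T=\pi/3$ and $N\le\frac95mT^2$, so \eqref{eq:zbound} gives \eqref{eq:unif}.
\end{proof}

\section{Analysis of $\theta$ in the mass variable}\label{sec:mass}
Since $M'=x^2\theta^n$, the variable $\mu$ is an analytic function of $x^2\in[0,x_1^2)$ with positive derivative. Denote its range by $[0,\mu_1)$. Let
\[
D=M\frac d{dM}=\frac23\,\mu\frac d{d\mu},\qquad
B=D\log\frac x{M^{1/3}}=\frac vz-\frac13,\qquad
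P=-D\log\theta=\frac{v^2}z .
\]
The functions $B$ and $P$ are analytic along $[0,\mu_1)$ and vanish at $0$, and $P'(0)>0$. From \eqref{eq:vz},
\begin{equation}\label{eq:BP}
DB=\big(\tfrac13+B\big)(nP-3B),\qquad DP=P\big(\tfrac23-4B+(n+1)P\big).
\end{equation}

\begin{prop}\label{prop:mass}
If $n\le5$, then $\theta$ and $x/M^{1/3}$ are holomorphic in $|\mu|<\mu_1$. If $n>5$, then $\mu_1=\infty$ and $\theta$ is not an entire function of $\mu$.
\end{prop}
\begin{proof}
Let $n\le5$. Put $\kappa=\max(1,3/n)$, $q=n\kappa-3\in[0,2]$ and $C=P-\kappa B$. Then \eqref{eq:BP} becomes
\begin{align*}
3DB-qB-nC&=3B(qB+nC),\\
3DC-\kappa(2-q)B+(1+q)C&=3\big(\kappa(\kappa-1)B^2+(2\kappa+q-1)BC+(n+1)C^2\big).
\end{align*}
The quadratic forms on the right have nonnegative coefficients. On the coefficients $(B_k,C_k)$ of $\mu^k$, the left sides act by the matrix
\[
\begin{pmatrix}2k-q&-n\\-\kappa(2-q)&2k+1+q\end{pmatrix},
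\]
whose determinant is $(2k-2)(2k+3)$. For $k=1$ we get $nC_1=(2-q)B_1$, and so $5B_1=nP'(0)>0$. Thus $B_1,C_1\ge0$. For $k\ge2$ the inverse matrix has nonnegative entries, and induction gives $B_k,C_k\ge0$. By Pringsheim's theorem, $B$ and $C$ are holomorphic in $|\mu|<\mu_1$. Integrating, so are $\log\theta$ and $\log(x/M^{1/3})$.

Let $n>5$. We first recall the classical behaviour at infinity. The function $y=x^m\theta$ solves
\[
\ddot y+(1-2m)\dot y-m(1-m)y+y^n=0,
\]
and $y,\dot y$ are bounded by Lemma \ref{lem:real}(iii). The energy of this damped equation tends to $0$ as $x\to0$ and is strictly decreasing. Hence $(y,\dot y)$ converges to the positive equilibrium. That is, $(v,z)\to(m,m(1-m))$ as $x\to+\infty$. It follows that $M=x^{1-m}vy\to\infty$, and that $(B,P)$ tends to an equilibrium of \eqref{eq:BP} with $P=m/(1-m)$.

Suppose that $\theta$ is entire in $\mu$. Then $P$ is meromorphic, and so is $B$ by \eqref{eq:BP}. The system \eqref{eq:BP} is autonomous in $\log\mu$, and a circle about $\mu=0$ corresponds to a segment of length $2\pi$ in that variable. By continuous dependence on initial data, $P\to m/(1-m)$ uniformly as $|\mu|\to\infty$. The number of zeros of $\theta$ inside a large circle is the mean of $\mu\theta_\mu/\theta=-\frac32P$ over that circle. This number would be negative, which is absurd.
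\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{series}}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{main}]
Since $\theta$ is even, it suffices to consider $x=re^{i\chi}$ with $r>0$ and $|\chi|\le\pi/2$. Put $k=x_s^2/r^2$ and $\lambda=r^2/x_1^2$. Points of $\overline E$ satisfy
\begin{equation}\label{eq:E}
|1+ke^{-2i\chi}|\ge1+k\lambda ,
\end{equation}
with strict inequality in $E$. Thus $r<x_1$ unless $x=x_1$. If also $r<x_s$, then $x\in\Omega_0$.

Let $x_s\le r<x_1$, so that $k\le1$. Squaring \eqref{eq:E} gives $2\cos2\chi\ge2\lambda-(1-\lambda^2)$, that is,
\[
\cos\chi\ge\frac{1+\lambda}2 ,
\]
again strictly in $E$. If $n\ge5$, then $\lambda=\ell=0$, and $x\in E$ implies $x\in\Omega_1$. If $n<5$, we claim that $\lambda>\ell^2$. This is trivial when $\ell=0$. Otherwise the tangent at $r$ to the strictly concave function $s\mapsto s\theta(s)$ vanishes at $r/\ell$, so $x_1<r/\ell$. The claim gives $|\chi|<T(r)$. Therefore
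\begin{equation}\label{eq:cover}
\overline E\setminus\{\pm x_1\}\subset\Omega_0\cup\Omega_1\cup(-\Omega_1)\qquad(n<5).
\end{equation}
The assertion about $\theta$ now follows from Propositions \ref{prop:disc} and \ref{prop:outer}.

For the isothermal sphere, $v=x\varphi'$ satisfies $\ddot v-\dot v-2v=-v\dot v-v^2$. As in Section \ref{sec:signs}, its coefficients alternate in sign, so $\varphi$ is holomorphic in $|x|<x_s$. Next, write $\theta_n$ for the solution of index $n$, and put
\[
\varphi_n(x)=-(n-1)\log\theta_n\big(x/\sqrt{n-1}\big).
\]
This function solves $\varphi_n''+2\varphi_n'/x=e^{-\varphi_n}+\varphi_n'^2/(n-1)$ with zero initial data. So $\varphi_n\to\varphi$ near $0$ as $n\to\infty$. By \eqref{eq:unif}, the zero-free functions $x^2e^{-\varphi_n}$ are locally uniformly bounded in $|\arg x|<\pi/3$. The theorems of Vitali and Hurwitz show that $e^{-\varphi}$ continues to this sector without zeros. Hence $\varphi$ is holomorphic there. As above, the disc, this sector and its negative cover $E$.
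\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
We use a standard consequence of Parseval's identity and the Cauchy--Schwarz inequality: if a holomorphic function has a bounded derivative in a disc, its Taylor series at the centre converges absolutely on the closed disc.

(a) The monotonicity is Proposition \ref{prop:ratio}. We have $x_1\le x_s$ for $n\le5/3$ by Proposition \ref{prop:disc}, and $x_1>x_s$ for $n\ge2$. Hence there is $n_*\in[5/3,2]$ such that $x_1<x_s$ for $n<n_*$ and $x_1>x_s$ for $n>n_*$.

By Theorem \ref{main}, the radius of convergence is at least $\min(x_1,x_s)$. It is at most $x_s$ because of the blow-up, and the same applies to $\varphi$. If $x_1<x_s$, then $1<n<2$. Since $x_1$ is a simple zero, $\theta^n=-\theta''-2\theta'/x$ is not analytic there, so the radius is $x_1$. In this case \eqref{eq:major}, which holds in $\Omega_0$ for every $n$, bounds $\theta$ and $\theta'$ in $|x|<x_1$. The series therefore converges uniformly on the closed disc.

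(b) The functions $\theta$ and $\varphi$ are even, so by Theorem \ref{main} they are holomorphic functions of $\zeta$ in $|\zeta|<\zeta_1$. Let $n<5$. By \eqref{eq:cover}, $\theta$ is holomorphic at every point of $\overline E$ other than $\pm x_1$. A point of $E$ near $x_1$ is joined to the real axis by a short arc $|x|=r$ inside $E$. The data $\theta(r),\theta'(r)$ stay bounded as $r\uparrow x_1$, and $|\theta''|\le2|\theta'|/r+|\theta|^n$ along the arc. So $\theta$ and $\theta'$ are bounded near $x_1$ in $E$. Thus $d\theta/d\zeta$ is bounded in $|\zeta|<\zeta_1$, and the series converges absolutely on the closed disc.

(c) This is Proposition \ref{prop:mass}.
\end{proof}

\begin{rem}
The range $0<n<1$ is simpler. Written as $\dot v+v=z+v^2$ and $\dot z-2z=(1-n)vz$, the system \eqref{eq:vz} shows directly that $v$ has nonnegative coefficients, so the radius of convergence is $x_1$. The first part of Proposition \ref{prop:mass} holds for all $0<n\le5$ with the same proof.

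We have not determined the singularities that lie beyond the regions considered here. In particular, we do not know whether $\theta$ is holomorphic in the whole half-plane $\re x>0$ for every $n>5$, as it is for $n=5$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CHT} O. Costin, M. Huang and S. Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$, \emph{Duke Math. J.} 163 (2014), 665--704.

\bibitem{Ed} A. S. Eddington, \emph{The Internal Constitution of the Stars}, Cambridge University Press, 1926.

\bibitem{Fi} S. Finch, Lane--Ritter--Emden constants, online essay, 2008.

\bibitem{Ha} R. Halburd, Global branching of solutions to ODEs and integrability, arXiv:2502.15103.

\bibitem{Hi72} E. Hille, Pseudo-poles in the theory of Emden's equation, \emph{Proc. Nat. Acad. Sci. USA} 69 (1972), 1271--1272.

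\bibitem{Hi76} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.

\bibitem{HXZ} M. Huang, S.-X. Xu and L. Zhang, Location of poles for the Hastings--McLeod solution to the second Painlev\'e equation, arXiv:1410.3338.

\bibitem{Hu} C. Hunter, Series solutions for polytropes and the isothermal sphere, \emph{Mon. Not. R. Astron. Soc.} 328 (2001), 839--847.

\bibitem{KF} R. A. Kycia and G. Filipuk, On the generalized Emden--Fowler and isothermal spheres equations, \emph{Appl. Math. Comput.} 265 (2015), 1003--1010.

\bibitem{RS} I. W. Roxburgh and L. M. Stockman, Power series solutions of the polytrope equations, \emph{Mon. Not. R. Astron. Soc.} 303 (1999), 466--470.

\bibitem{YCL} K. L. S. Yip, T. K. Chan and P. T. Leung, Perturbative solution to the Lane--Emden equation: an eigenvalue approach, arXiv:1611.07202.

\end{thebibliography}

\end{document}
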